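\documentclass{amsart}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title[On the regularity number of the linear groups]{On conjugates of
prescribed subgroups with trivial intersection, and the regularity number
of the linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Mathematics Subject Classification (2020): Primary 20B15, 20G40;
Secondary 16G20.}

\begin{abstract}
The regularity number of a finite group is the least $k$ such that any $k$
core-free subgroups have conjugates with trivial intersection.
We compute it for all groups between $\PSL_n(q)$ and $\PGL_n(q)$, for all
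$n\ge 5$ and all $q$. It is $2n-1$, except that it is $2n-2$ for $\PSL_n(q)$
when $q-1$ divides $n$. Outside this exceptional case we also show that given
parabolic subgroups have conjugates with trivial intersection exactly when a
certain vector is a Schur root of a star-shaped quiver.
\end{abstract}
\maketitle

\section{Introduction}
Given subgroups $H_1,\dots,H_k$ of a finite group $G$, one may ask whether
the equation
\begin{equation}
\label{e:main}
H_1^{g_1}\cap H_2^{g_2}\cap\dots\cap H_k^{g_k}=1
\end{equation}
has a solution with $g_i\in G$. If so, the tuple $(H_1,\dots,H_k)$ is called
\emph{regular}, since $G$ then has a regular orbit on
$G/H_1\times\dots\times G/H_k$. When all $H_i$ are equal to $H$, the least
such $k$ is the base size of $G$ on $G/H$. For base sizes of classical groups
see for example \cite{BGS,HLM,LS}.

Anagnostopoulou-Merkouri and Burness \cite{AB} define the \emph{regularity
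number} $R(G)$ to be the least $k$ such that every $k$-tuple of core-free
subgroups is regular, and they begin its study for almost simple groups.
They determine it for the symmetric, alternating and sporadic groups. They
also observe, using $\GL_n(2)$, that it can be much larger than every base
size. The idea of mixing stabilizers of points and of hyperplanes to obtain a
lower bound is theirs. As far as we know, $R(G)$ has not been determined for
any family of groups of Lie type of unbounded rank.

Here we treat the linear groups. Throughout, $V=\F_q^n$ with $n\ge2$, and
\[
S=\PSL_n(q)\le G\le \PGL_n(q).
\]
We call $G$ \emph{exceptional} if $G=S$ and $q-1$ divides $n$. It is
equivalent that $G$ has index $q-1$ in $\PGL_n(q)$; otherwise the index is
smaller.

Suppose first that the $H_i$ are parabolic, so that $H_i$ is the stabilizer
in $G$ of a flag
\begin{equation}
\label{e:flag}
V\supset V_{i,1}\supset\dots\supset V_{i,w_i}\supset 0 .
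\end{equation}
Let $Q$ be the star-shaped quiver with central vertex $0$ and arms
\[
0\longleftarrow [i,1]\longleftarrow [i,2]\longleftarrow\dots
\longleftarrow [i,w_i]\qquad(1\le i\le k),
\]
and define $\alpha$ by $\alpha_0=n$ and $\alpha_{[i,j]}=\dim V_{i,j}$.
A \emph{Schur root} of a quiver is the dimension vector of a complex
representation whose only endomorphisms are scalars. Such vectors are roots
of the associated Kac-Moody Lie algebra \cite{Kac}, and there are numerical
algorithms for recognizing them \cite{DW,Sch}.

\begin{theorem}
\label{t:par}
If $\alpha$ is a Schur root, then the tuple of parabolic subgroups
$(H_1,\dots,H_k)$ is regular. The converse holds if $G$ is not exceptional.
\end{theorem}

Thus, for non-exceptional groups, the answer depends on neither $q$ nor $G$.
For arbitrary subgroups we prove the following. By a \emph{point} we mean a
one-dimensional subspace of $V$.

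\begin{theorem}
\label{t:reg}
Let $n\ge5$. Then $R(G)=2n-2$ if $G$ is exceptional, and $R(G)=2n-1$
otherwise. Any non-regular $(2n-2)$-tuple of core-free subgroups consists of
$n-1$ subgroups which fix a point and $n-1$ which fix a hyperplane.
\end{theorem}

We do not compute $R(G)$ for $n\le4$, nor for groups containing field or
graph automorphisms.

Section~\ref{s:schur} concerns Schur roots over finite fields, and
Theorem~\ref{t:par} is deduced in Section~\ref{s:par}. In Section~\ref{s:sub}
we estimate how small the stabilizer of a list of subspaces can be made.
Irreducible subgroups are considered in Section~\ref{s:irr}, which is the
only place where the classification of finite simple groups enters. The two
cases are combined in Section~\ref{s:reg} to give Theorem~\ref{t:reg}.

\section{Schur roots}
\label{s:schur}
In this section $Q$ is any finite quiver without oriented cycles. Over any
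field its category of representations is hereditary, and representations
$X,Y$ of dimension vectors $\beta,\gamma$ satisfy
\[
\dim\Hom(X,Y)-\dim\Ext^1(X,Y)=\langle\beta,\gamma\rangle
:=\sum_v\beta_v\gamma_v-\sum_{v\to w}\beta_v\gamma_w .
\]
By a \emph{brick} we mean a representation with one-dimensional endomorphism
algebra. Write $|\beta|=\sum_v\beta_v$. Given an integral linear form
$\Theta$, the \emph{slope} of a nonzero representation of dimension vector
$\beta$ is $\Theta(\beta)/|\beta|$, and the representation is \emph{stable}
if its nonzero proper subrepresentations have smaller slope. We use the
following results of Kac, Schofield and Reineke.

\begin{itemize}
\item[(a)] \cite{Kac} Suppose that $\alpha\ne0$ has connected support, and
that for each $v$ the sum of the $\alpha_w$, over all edges joining $v$ to a
vertex $w$, is at least $2\alpha_v$. If the support is not an extended Dynkin
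diagram, then $\alpha$ is a Schur root.

\item[(b)] \cite[Theorem 3.8]{Sch} If $h\beta$ is a Schur root and $h\ge2$,
then $\beta$ is a Schur root and $\langle\beta,\beta\rangle<0$.

\item[(c)] \cite[Theorem 6.1]{Sch} If $\beta$ is a Schur root, then
$\theta(\gamma):=\langle\beta,\gamma\rangle-\langle\gamma,\beta\rangle$ is
negative whenever $\gamma$ is the dimension vector of a nonzero proper
subrepresentation of a general complex representation of dimension vector
$\beta$.

\item[(d)] \cite[\S6]{Rei} Suppose that $\Theta(\beta)$ and $|\beta|$ are
coprime. The moduli space $\mathcal M$ of stable complex representations of
dimension vector $\beta$, if nonempty, is a smooth projective variety of
dimension $1-\langle\beta,\beta\rangle$. For every $q$, the stable
representations over $\F_q$ of dimension vector $\beta$ are bricks, and they
form $\sum_i\dim H^{2i}(\mathcal M,\C)\,q^i$ isomorphism classes.
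\end{itemize}

\begin{lemma}
\label{l:brick}
There is a brick over $\F_q$ of dimension vector $\alpha$ if and only if
$\alpha$ is a Schur root.
\end{lemma}

\begin{proof}
Given a brick over $\F_q$, lift its matrices to the ring of integers of a
number field. The rank of the linear equations defining an endomorphism
cannot decrease, so we obtain a complex brick.

Conversely let $\alpha=h\beta$ be a Schur root, where the components of
$\beta$ have no common divisor. By (b), $\beta$ is a Schur root. Choose an
integral linear form $\eta$ with $\eta(\beta)=1$, and let
$\Theta=N\theta+\eta$ with $N$ large. Then $\Theta(\beta)=1$, and
$\mathcal M$ is nonempty by (c). Thus (d) gives a stable brick $X$ over
$\F_q$ of dimension vector $\beta$, which deals with the case $h=1$.

If $h\ge2$ then $\langle\beta,\beta\rangle<0$, so $\mathcal M$ has positive
dimension, and (d) gives a second stable brick $Y\not\cong X$. By stability
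$\Hom(X,Y)=\Hom(Y,X)=0$. Both $\Ext^1(X,X)$ and $\Ext^1(Y,X)$ are nonzero.

Suppose that $\Hom(U,X)$ is spanned by a surjection $\pi$, and let $Z$ be $X$
or $Y$. The map $\Ext^1(Z,U)\to\Ext^1(Z,X)$ induced by $\pi$ is onto, so
there is an extension
\[
0\to U\to U'\to Z\to0
\]
whose pushout along $\pi$ does not split. The connecting map
$\Hom(U,X)\to\Ext^1(Z,X)$ is then injective, so $\Hom(U',X)=\Hom(Z,X)$.
Starting from $U=X$, apply this $h-2$ times with $Z=X$ and then once with
$Z=Y$. The result is an extension $0\to U\to M\to Y\to0$ in which $U$ is
filtered by $h-1$ copies of $X$ and $\Hom(M,X)=0$. Hence $\Hom(M,U)=0$ and
$\Hom(U,Y)=0$. Thus $\End(M)$ embeds in $\Hom(M,Y)=\End(Y)=\F_q$, and $M$ is
a brick of dimension vector $\alpha$.
\end{proof}

\section{Proof of Theorem \ref{t:par}}
\label{s:par}
We use the standard passage from flags to representations of a star-shaped
quiver. See \cite{MWZ}, and also \cite{CB}, whose labelling of the vertices
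we have adopted.

Since $S$ is transitive on flags of a given type, choosing conjugates of the
$H_i$ amounts to choosing flags (\ref{e:flag}) with the given dimensions.
Let $E\subseteq\End(V)$ be the algebra of linear maps preserving all these
flags. The intersection in (\ref{e:main}) is then
\begin{equation}
\label{e:stab}
G\cap (E^\times/\F_q^\times).
\end{equation}
The flags, with their inclusion maps, form a representation of $Q$ of
dimension vector $\alpha$ with endomorphism algebra $E$. Up to isomorphism,
every representation of this dimension vector with injective maps arises in
this way.

If $\alpha$ is a Schur root, Lemma~\ref{l:brick} provides a brick over
$\F_q$. Its restriction to an arm, including the vertex $0$, is a direct sum
of interval representations. An interval not containing $0$ would be a direct
summand of the whole representation, so does not occur. Thus the maps are
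injective, and we obtain flags with $E=\F_q$.

For the converse, suppose that $G$ is not exceptional and that (\ref{e:stab})
is trivial. Then $E^\times/\F_q^\times$ embeds in $\PGL_n(q)/G$, so has order
less than $q-1$. If $E$ contained a non-scalar element $x$, then $\F_q[x]$
would contain a nonzero element of square zero, a proper field extension of
$\F_q$, or a nontrivial idempotent. The order of $E^\times/\F_q^\times$ would
then be at least $q$, $q+1$ or $q-1$ respectively. Thus $E=\F_q$, and
$\alpha$ is a Schur root by Lemma~\ref{l:brick}.

\section{The subspace case}
\label{s:sub}
From now on $n\ge5$. Let $d=(d_1,\dots,d_a)$ be a list of integers with
$0<d_i<n$. Define $u(d)$ to be the least value of $\dim E-1$, where $E$ is
the algebra of linear maps preserving subspaces of $V$ of dimensions
$d_1,\dots,d_a$. Lengthening the list cannot increase $u(d)$, and by duality
$u(d)$ is unchanged if every $d_i$ is replaced by $n-d_i$.

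Put $b_i=\min(d_i,n-d_i)$. Call the index $i$ \emph{small} if $d_i<n/2$ and
\emph{large} if $d_i>n/2$. An index with $d_i=n/2$ is assigned to either one
of the two classes. Let
\[
r=\sum_{i\text{ small}}b_i,\qquad s=\sum_{j\text{ large}}b_j .
\]
Duality exchanges $r$ and $s$. Our first observation is that
\begin{equation}
\label{e:fund}
u(d)=0\quad\text{if } r+s\ge2n \text{ and } a\ge5 .
\end{equation}
Indeed, take the quiver with an arrow $i\to0$ for each small index and an
arrow $0\to j$ for each large index. The vector $(n;b_1,\dots,b_a)$ is a
Schur root by (a), so there is a brick over $\F_q$. Its maps into the vertex
$0$ are injective and its maps out of $0$ are surjective, and their images
and kernels are the required subspaces.

By a \emph{frame} in a vector space we mean a basis together with its sum.
A linear map for which the vectors in a frame are eigenvectors is a scalar.

\begin{lemma}
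\label{l:greedy}
We have $u(d)\le u_a$, where $u_0=n^2-1$ and
$u_{a+1}=\lfloor nu_a/(n+1)\rfloor$.
\end{lemma}

\begin{proof}
For any $0<t<n$ there are $t$-dimensional subspaces $U_0,\dots,U_n$ which are
simultaneously preserved only by scalars. For $t=1$ or $n-1$ use a frame in
$V$ or its dual, and otherwise use (\ref{e:fund}). Given a subalgebra $E$ of
$\End(V)$, let $E_j$ consist of its elements which preserve $U_j$. Then
$E/\F_q$ embeds in $\bigoplus_jE/E_j$, so some $E_j$ has codimension at
least $(\dim E-1)/(n+1)$ in $E$. The lemma follows by induction on $a$.
\end{proof}

For long lists we need a sharper estimate, which comes from the following
construction.

\begin{lemma}
\label{l:model}
Suppose that $1\le s\le r\le n$, that $b_i\le s$ for all small $i$, and that
the number $\ell$ of indices with $d_i=1$ satisfies $\ell\ge2b_j-1$ for all
large $j$. Then there are subspaces of dimensions $d_i$ for which
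\[
E=\F_q\oplus\Hom(V/V',V''),
\]
where $\dim V'=r$, $\dim V''=n-s$ and $V'+V''=V$. In particular
$u(d)\le(n-r)(n-s)$.
\end{lemma}

\begin{proof}
Choose independent subspaces $U_i$ of dimensions $b_i$ for the small $i$.
Let $V'$ be their sum, and let $L$ be the sum of the one-dimensional ones,
say with generators $v_1,\dots,v_\ell$. For large $j$ let $W_j$ be a space of
dimension $b_j$, and put $W=\bigoplus W_j$. We construct a linear map
$\phi=(\phi_j):V\to W$.

Fix a large index $j_0$. Define $\phi_{j_0}$ on $L$ so that the vectors
$\phi_{j_0}(v_t)$ are all nonzero and, if $b_{j_0}\ge2$, include a frame.
This is possible by the condition on $\ell$. Choose surjections
$\phi_j:L\to W_j$ for the other large $j$ in turn, each time making the
common kernel as small as possible. Then $\phi|_L$ has rank $\min(\ell,s)$.
Next choose injections $\phi:U_i\to W$ for the remaining small $i$ in turn,
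each time making the total image as large as possible. Since $r\ge s$, this
gives $\phi(V')=W$. Extend $\phi$ by zero on a complement to $V'$, and set
$U_j=\Ker\phi_j$ for large $j$, and $V''=\Ker\phi$.

If $f$ preserves all these subspaces, it induces maps $f_j$ on the $W_j$ with
$\phi_jf=f_j\phi_j$. Each $v_t$ is an eigenvector of $f$, and
$\phi_{j_0}(v_t)$ is an eigenvector of $f_{j_0}$ with the same eigenvalue.
Thus $f_{j_0}$ is a scalar $\lambda$, and $f=\lambda$ on $L$. Since
$\phi_j(L)=W_j$, all $f_j$ are equal to $\lambda$, so $f-\lambda$ has image
in $V''$. For small $i$ it sends $U_i$ into $U_i\cap V''=0$, so it vanishes
on $V'$. Conversely, any map which vanishes on $V'$ and has image in $V''$
preserves all the subspaces.
\end{proof}

\begin{lemma}
\label{l:long}
Suppose that $a\ge n+\lfloor n/2\rfloor$. If $r\ge n$ or $s\ge n$ then
$u(d)=0$. Otherwise $u(d)\le(n-r)(n-s)\le(2n-a)^2/4$.
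\end{lemma}

\begin{proof}
The last inequality holds since $r+s\ge a$. By (\ref{e:fund}) and duality we
may suppose that $r+s<2n$ and $s\le r$. Let $\rho$ and $\sigma$ be the sums
of the numbers $b_i-1$ over the small and the large indices respectively,
and let $\ell$ be the number of indices with $d_i=1$. Then
\[
\rho+\sigma=r+s-a,\qquad \ell\ge r-2\rho,\qquad
2\sigma+1\ge 2b_j-1\quad(j\text{ large}).
\]
Let $b$ be the maximum of the $b_i$ with $i$ small. Thus
$b\le\lfloor n/2\rfloor$ and $b\le\rho+1$.

Suppose that $r<n$. Then $s\ge a-r>b$. Also
\[
r-2(\rho+\sigma)\ge 2a-3r\ge(3n-1)-3(n-1)>0,
\]
so $\ell\ge2\sigma+1$, and Lemma~\ref{l:model} applies.

Now suppose that $r=n+t$ with $t\ge0$. We have
$\rho+\sigma\le2n-1-a\le(n-1)/2$, so $\ell\ge t+2\sigma+1$. Set aside $t$ of
the indices with $d_i=1$. The remaining small $b_i$ have sum $n$, and at
least $2\sigma+1$ of them are equal to $1$. Moreover
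\[
t+s=a-n+\rho+\sigma\ge2b-1,
\]
so $s\ge b$ or $t\ge b$. If $s\ge b$, then Lemma~\ref{l:model}, applied to
the shortened list, gives $u(d)=0$.

If $t\ge b$, write $V=\bigoplus U_i$, summed over the remaining small
indices, with $\dim U_i=b_i$ and, say, $\dim U_1=1$. For the indices set
aside, take points spanned by vectors $z_1,\dots,z_t$ whose components in
each $U_i$ span $U_i$, and whose components in $U_1$ are all nonzero. If $f$
preserves these subspaces and acts on $U_1$ as $\lambda$, then $f-\lambda$
kills each $z_j$. It therefore kills their components, so it is zero. Again
$u(d)=0$.
\end{proof}

Three further bounds are needed when $n$ is small:
\begin{equation}
\label{e:three}
u(d)\le4\ \text{ if }(n,a)=(5,6),\qquad
u(d)\le6\ \text{ if }(n,a)=(5,5)\text{ or }(6,8).
\end{equation}
Suppose first that all $b_i=1$, and that $s\le r$. If $r>n$, a frame gives
$u(d)=0$. If $r\le n$ and $s\ge1$, then Lemma~\ref{l:model} gives
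$u(d)\le\lfloor(2n-a)^2/4\rfloor$, which suffices. The only other possibility
is $r=n=5$, $s=0$, when a basis gives $u(d)\le4$.

Otherwise, by duality, we may suppose that $d_1=b_1\ge2$. Let $d'$ be
obtained from $d$ by replacing $d_1$ with two entries equal to $1$. Take
subspaces which attain $u(d')$, and replace the two new points by a
$b_1$-dimensional subspace containing them. For a map preserving this
subspace, preserving the two points imposes at most $2(b_1-1)$ linear
conditions. Thus $u(d)\le u(d')+2(b_1-1)$. Here $b_1\le2$ if $n=5$ and
$b_1\le3$ if $n=6$. Lemma~\ref{l:long} gives the bound $2$ for lists with
$(n,a)=(5,7)$ or $(6,9)$, and (\ref{e:three}) follows.

\section{The irreducible case}
\label{s:irr}
Let $H$ be a core-free subgroup of $G$, so that $H$ does not contain $S$.
Choose a maximal subgroup $M$ of $HS$ containing $H$. Then $MS=HS$, and $M$
does not contain $S$. In this section we suppose that $M$ fixes no nonzero
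proper subspace of $V$. Thus $M$ is outside Aschbacher's class
$\mathcal C_1$ \cite{Asch}, and the action of $MS$ on the cosets of $M$ is a
primitive non-subspace action.

For $x\in G$, let $p_M(x)$ be the probability that $x\in M^g$, for $g$ chosen
uniformly in $S$. This is zero if $x\notin MS$, and otherwise it is the
proportion of the cosets of $M$ in $MS$ which are fixed by $x$. Burness
\cite[Theorem 1]{Bur} has bounded this proportion. For the socle $\PSL_n(q)$
with $n\ge5$, his theorem implies that
\begin{equation}
\label{e:bur}
p_M(x)<|x^S|^{-\frac12+\frac1n}
\end{equation}
for all $x$ of prime order, unless $M$ is \emph{symplectic}, meaning that it
is the stabilizer of a nondegenerate alternating form up to scalars.

We call $x$ a \emph{pseudoreflection} if it is represented by a matrix
$\hat x$ with $\hat x-1$ of rank one. Define
\[
e=\frac{(n-1)(n-2)}{n}=n-3+\frac2n .
\]

\begin{lemma}
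\label{l:fpr}
If $x$ has prime order, then $p_M(x)\le q^{-e}$. If in addition $x$ is not a
pseudoreflection, then $p_M(x)\le q^{-3}$ for $n=5$, and
$p_M(x)\le q^{-7/2}$ for $n=6$.
\end{lemma}

\begin{proof}
If $x$ is a pseudoreflection, then $|x^S|$ is $(q^n-1)(q^{n-1}-1)/(q-1)$ or
$(q^n-1)q^{n-1}/(q-1)$, so it is at least $q^{2n-2}$. Otherwise the
eigenspaces of a representative $\hat x$, over the algebraic closure, have
dimension at most $n-2$, so its centralizer in $\End(V)$ has dimension at
most $(n-2)^2+4$. At most $(q-1)q^{(n-2)^2+4}$ matrices therefore conjugate
$\hat x$ to a multiple of itself. Since
\[
|\GL_n(q)|\ge q^{n^2}(1-q^{-1}-q^{-2})\ge q^{n^2-2}(q-1)^2,
\]
we obtain $|x^S|\ge q^{4n-10}\ge q^{2n-2}$. If $M$ is not symplectic, the
lemma now follows from (\ref{e:bur}).

If $M$ is symplectic then $n\ge6$, and it suffices to prove that
$p_M(x)\le q^{5/2-n}$. Choose $v$ such that $v$ and $w=\hat xv$ are
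independent. Let $\omega$ be chosen uniformly from the $\SL_n(q)$-orbit of
the form, and put $\phi=\omega(v,-)$ and $\psi=\omega(w,-)$. If $\hat x$
preserves $\omega$ up to a scalar, then $\psi$ is a multiple of
$\phi\hat x^{-1}$. We bound the probability of this, conditional on $\phi$.
The conditional distribution of $\psi$ is invariant under the stabilizer
$\Gamma$ of $v$, $w$ and $\phi$ in $\SL_n(q)$.

Suppose that $\phi(w)\neq0$, so that $\psi(v)\ne0$. For any linear form
$\eta$ vanishing on $v$ and $w$, the map $z\mapsto z+\eta(z)v$ lies in
$\Gamma$ and changes $\psi$ to $\psi+\psi(v)\eta$. No two of these $q^{n-2}$
forms are proportional, so the conditional probability is at most $q^{2-n}$.

Suppose that $\phi(w)=0$, which happens with probability
$(q^{n-1}-q)/(q^n-q)<1/q$. Then $\psi$ is one of the $q^{n-2}-q$ linear forms
which vanish on $v$ and $w$ and are independent of $\phi$, and $\Gamma$ is
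transitive on these. The conditional probability is thus at most
$(q-1)/(q^{n-2}-q)$. This is the larger of the two bounds, so
\[
p_M(x)\le\frac{1-q^{-1}}{q^{n-2}}+\frac{1-q^{-1}}{q^{n-2}-q}
\le\frac{2(1-q^{-1})}{1-q^{-3}}\,q^{2-n}\le q^{5/2-n}.
\]
The last step is clear for $q\ge4$. For $q=2,3$ it says that $8/7\le\sqrt2$
and $18/13\le\sqrt3$.
\end{proof}

We will sum these probabilities over the subgroups counted in the next lemma.

\begin{lemma}
\label{l:count}
If $E$ is an $\F_q$-algebra of dimension $u+1$, then $E^\times/\F_q^\times$
has fewer than $q^u$ subgroups of prime order.
\end{lemma}

\begin{proof}
Give weight $1$ to the involutions in $E^\times/\F_q^\times$ and weight $1/2$
to the other non-identity elements. The number of subgroups of prime order is
at most the total weight. In the projective space of $E$ there are
$(q^u-1)/(q-1)$ lines through the identity, each with $q$ further points, so
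it suffices to show that each line has weight at most $q-1$.

A line without involutions has weight at most $q/2$. Suppose that the line
contains an involution, represented by $x$, so that $x^2$ is a scalar. If $q$
is odd, then $(x+\lambda)^2$ is not a scalar for $\lambda\ne0$, and the
weight is at most $1+(q-1)/2\le q-1$. If $q$ is even, then $x^2=\lambda^2$
for some $\lambda\in\F_q$, so $x+\lambda$ is not invertible, and at most
$q-1$ points contribute.
\end{proof}

\section{Proof of Theorem \ref{t:reg}}
\label{s:reg}
We begin with the lower bounds. Given $n-1$ points and at most $n-1$
hyperplanes, there is a nonzero linear form $\eta$ vanishing on the points
and a nonzero vector $v$ lying in the hyperplanes. The rank one map
$z\mapsto\eta(z)v$ preserves all of these subspaces. Thus, if $G$ is not
exceptional, Section~\ref{s:par} shows that the stabilizers of $n-1$ points
and $n-1$ hyperplanes form a non-regular tuple, and $R(G)\ge2n-1$. If there
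are only $n-2$ hyperplanes, we can choose $v$ with $\eta(v)=0$, and then the
transvection $z\mapsto z+\eta(z)v$ gives a nontrivial element of $S$ fixing
all the subspaces. Thus $R(G)\ge2n-2$ for every $G$.

Now let $H_1,\dots,H_{2n-2}$ be core-free, and choose $M_i\ge H_i$ as in
Section~\ref{s:irr}. After reordering, $M_1,\dots,M_a$ fix subspaces of
dimensions $d=(d_1,\dots,d_a)$, and the other $c=2n-2-a$ of the $M_i$ are
irreducible.

Suppose that $c=0$. By Lemma~\ref{l:long} we have $u(d)=0$, so the tuple is
regular, unless $r,s\le n-1$. Since $r+s\ge2n-2$, this remaining case is that
of $n-1$ points and $n-1$ hyperplanes. There Lemma~\ref{l:model} gives
subspaces with $V=V'\oplus V''$, whose stabilizer in $\PGL_n(q)$ is
represented by the matrices $\operatorname{diag}(1,\dots,1,\mu)$. Such an
element lies in $S$ only if $\mu$ is an $n$th power in $\F_q^\times$. If $G$
is exceptional this forces $\mu=1$, so the tuple is again regular.

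We claim that the tuple is always regular when $c\ge1$. This gives the last
assertion of the theorem, and the bound $R(G)\le2n-2$ for exceptional $G$. It
also gives $R(G)\le2n-1$ in general. For, in a tuple of length $2n-1$, either
some $M_i$ is irreducible, and the claim applies to a subtuple, or
$r+s\ge2n-1$, and Lemma~\ref{l:long} gives $u(d)=0$.

To prove the claim, choose subspaces attaining $u(d)$, with algebra $E$, and
conjugate $M_1,\dots,M_a$ so that they fix these subspaces. Following the
probabilistic method of Liebeck and Shalev \cite{LS}, conjugate the other
$M_i$ by independent uniformly random elements of $S$. If the intersection is
nontrivial, it contains a subgroup of prime order of the group
(\ref{e:stab}). The probability of this is at most
\begin{equation}
\label{e:sum}
P=\sum_{\langle x\rangle}\ \prod_{i>a}p_{M_i}(x),
\end{equation}
summed over all such subgroups $\langle x\rangle$. We show that $P<1$. By
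Lemmas~\ref{l:fpr} and~\ref{l:count}, this holds whenever
\begin{equation}
\label{e:goal}
u(d)\le ce .
\end{equation}

Let $m=n+\lfloor n/2\rfloor$. If $a\ge m$, then $1\le c\le(n-3)/2$, and
Lemma~\ref{l:long} gives
\[
u(d)\le\frac{(c+2)^2}{4}\le c\,\frac{c+8}{4}\le c\,\frac{n+13}{8}\le ce .
\]
Thus we may suppose that $0\le a\le m-1$.

If $n\ge9$, then by Lemma~\ref{l:greedy} it suffices to prove that
\[
(n^2-1)\Bigl(\frac{n}{n+1}\Bigr)^{a}\le(2n-2-a)\,e .
\]
The left hand side is convex in $a$ and the right hand side is linear, so we
need only check the two endpoints. For $a=0$ the inequality says that
$n^2-7n+4\ge0$. For $a=m-1$ we have $c=\lceil n/2\rceil-1$ and
$(n/(n+1))^a<0.29$. The latter is checked directly for $n=9,10$, and for
$n\ge11$ it follows from $a/(n+1)\ge5/4$ and $\exp(-5/4)<0.29$. It is
therefore enough that
\[
0.29\,n(n+1)\le c\,(n-2).
\]
This holds for $n=9$, when $c=4$, and for $n\ge10$ since $c\ge(n-2)/2$.

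For $5\le n\le8$, the numbers in Lemma~\ref{l:greedy} are as follows.
\[
\begin{array}{c|c|l}
n&e&u_0,u_1,\dots,u_{m-1}\\ \hline
5&12/5&24,\ 20,\ 16,\ 13,\ 10,\ 8,\ 6\\
6&10/3&35,\ 30,\ 25,\ 21,\ 18,\ 15,\ 12,\ 10,\ 8\\
7&30/7&48,\ 42,\ 36,\ 31,\ 27,\ 23,\ 20,\ 17,\ 14,\ 12\\
8&21/4&63,\ 56,\ 49,\ 43,\ 38,\ 33,\ 29,\ 25,\ 22,\ 19,\ 16,\ 14
\end{array}
\]
They give (\ref{e:goal}) for $n=7,8$, and for $n=6$ with $1\le a\le7$. For
$(n,a)=(5,5)$, $(5,6)$ and $(6,8)$ it follows from (\ref{e:three}).

In the cases which remain, we separate the pseudoreflections in (\ref{e:sum})
from the other elements, and use both parts of Lemma~\ref{l:fpr}. The number
of pseudoreflections in $\PGL_n(q)$ is
\[
\frac{q^n-1}{q-1}\,(q^n-q^{n-1}-1)<q^{2n-1}.
\]
If $n=5$ and $1\le a\le4$, this gives
\[
P\le q^{u_a-3c}+q^{9-12c/5}.
\]
For $a=4$ the right hand side is at most $2^{-2}+2^{-3/5}<1$, and for
$a=1,2,3$ it is at most $2^{-1}+2^{-3}$. Finally, if $a=0$, we use
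$|G|\le q^{n^2-1}(1-q^{-2})$ in place of Lemma~\ref{l:count}. For $n=5$ we
have $c=8$ and
\[
P\le(1-q^{-2})+q^{9-96/5}<1,
\]
while for $n=6$ we have $c=10$ and
\[
P\le(1-q^{-2})+q^{11-100/3}<1 .
\]
This proves the claim, and with it the theorem.

\end{document}
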